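\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title[Uniqueness of quotient presentations]{Uniqueness of Linearly Reductive Quotient Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liedtke, Martin, and Matsumoto that a linearly reductive quotient singularity determines its group scheme and the action.
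Both are read off from a single bitorsor over the ground field.
The proof also gives more:
\begin{enumerate}
\item The actions only need to be free in codimension one.
\item The group scheme and its tangent representation are determined by the singularity even without linear reductivity.
\end{enumerate}
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quotient singularities}
Fix an algebraically closed field $k$ of characteristic $p\geq0$ and an integer $d\geq2$, and let a finite $k$-group scheme $G$ act on
$$
 S\,:=\,k[[u_1,\ldots,u_d]].
$$
In the terminology of \cite[Section 6]{LRQ}, the action is \emph{very small} if it fixes the closed point of $\Spec S$ and is free elsewhere, and then $\Spec S^G$ is a \emph{quotient singularity}.
It is an \emph{lrq singularity} if moreover $G$ is \emph{linearly reductive}, which means that its representations are semisimple.

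\subsection{Uniqueness}
A complex quotient singularity determines its group and the action by a theorem of Prill \cite{Prill}.
Liedtke, Martin, and Matsumoto proved the following counterpart in positive characteristic \cite[Theorem 8.1]{LRQ}.

\begin{Theorem}[Theorem \ref{thm: main}]\label{thm: intro}
Let $G_1$ and $G_2$ be finite group schemes with very small actions on $S$, such that the $k$-algebras $S^{G_1}$ and $S^{G_2}$ are isomorphic.
If $G_1$ is linearly reductive, then
\begin{enumerate}
\item $G_1\cong G_2$,
\item both actions become linear in suitable coordinates, and
\item the resulting subgroup schemes of $\GL_d$ are conjugate.
\end{enumerate}
\end{Theorem}

Their proof has three stages.
First, $G_2$ is shown to be linearly reductive, using a structure theorem for connected group schemes with very small actions, F-regularity, and the results on F-signatures from \cite{CST}, see \cite[Propositions 6.9 and 7.3]{LRQ}.
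(Vial \cite[Theorem B]{Vial} has recently recovered this stage from a theorem on splinters and tame stacks.)
Second, the \'etale and connected parts of the $G_i$ are identified by means of local fundamental groups and class groups.
Third, an isomorphism of the two covers is constructed monomial by monomial from a toric description \cite[Proposition 7.4 and Lemma 8.2]{LRQ}.

\subsection{A proof via bitorsors}
The purpose of this article is to replace all three stages by one construction.
\begin{enumerate}
\item Form the fibre product of the two covers away from the singular point, and let $Z$ be the spectrum of its ring of functions.
Then $Z$ is a $G_2$-torsor over the first cover and a $G_1$-torsor over the second.
\item Since the closed points are fixed, these two torsors have the same closed fibre $P$.
A point of $P$ identifies $G_1$ with $G_2$, and the conormal space of $P$ at this point identifies their cotangent representations.
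\end{enumerate}
Linear reductivity enters only at the very end, to choose coordinates.
Apart from generalities on group schemes and quotients, the only input is the classical Zariski--Nagata theorem on \'etale covers, and for $p>0$ we include a proof of that as well.

Several of these ideas have a history.
Comparing two charts by means of their fibre product and purity is the idea behind \emph{canonical stacks}, see Vistoli \cite[Proposition 2.8]{Vistoli} and Fantechi--Mann--Nironi \cite[Theorem 4.6]{FMN}.
The closest earlier work is Satriano's construction of such stacks for linearly reductive singularities \cite[Theorem 1.10]{Satriano}, where all group schemes are linearly reductive from the outset.
The extension of torsors needed in (1) is a special case of a purity theorem of Moret-Bailly \cite[Lemme 2]{MB}, see also \cite{Marrama}.
We do not invoke any of these results.
Instead, we deduce (1) in a few lines from the familiar fact that a power of Frobenius trivialises an infinitesimal torsor, compare \cite{MS}.

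\subsection{Beyond linear reductivity}
As the construction applies to all finite group schemes, it yields the following.

\begin{Theorem}[Theorem \ref{thm: general}]
A quotient singularity $\Spec S^G$ by an arbitrary finite group scheme determines the pair consisting of $G$ and its representation on the cotangent space of $S$, up to isomorphism.
\end{Theorem}

This answers the part of \cite[Questions 1.2(2)]{RDP} that concerns the group scheme, which is settled there for most rational double points.
We make no claim about the conjugacy of actions that cannot be linearised.

\section{Small actions and linearisation}

In this section, we fix our conventions and recall Cartan's lemma.

\subsection{Small actions}
All schemes, morphisms, and isomorphisms are over $k$.
We write $\OO(W):=H^0(W,\OO_W)$.
If $G$ is a finite group scheme, then $\OO(G\times W)=\OO(G)\otimes_k\OO(W)$.
Thus, the functor $W\mapsto\Spec\OO(W)$ preserves $G$-actions and equivariant morphisms.
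A \emph{$G$-torsor} is a $G$-invariant morphism $W\to V$ that becomes equivariantly isomorphic to $G\times V'\to V'$ over some fppf cover $V'\to V$.
It is finite and flat, and the invariant functions on $W$ are those coming from $V$.

Let $\mm$ be the maximal ideal of $S=k[[u_1,\ldots,u_d]]$, and let $y$ be the closed point of $Y:=\Spec S$.
We call an open subset of a $d$-dimensional scheme \emph{big} if its complement has dimension at most $d-2$.
As $S$ is normal, $\OO(V)=S$ for every big open subset $V\subseteq Y$.

If $G$ acts on $Y$, then the quotient morphism
$$
 \pi\,:\,Y\,\to\,X\,:=\,\Spec S^G
$$
is integral and surjective, and it is a torsor over every open subset above which the action is free \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.
By integrality, $\dim X=d$, preimages of big open subsets are big, and $y$ is the only point above $\pi(y)$.

\begin{Definition}
The action is \emph{small} if the scheme-theoretic stabiliser of $y$ is $G$ and if $\pi$ is a $G$-torsor over some big open subset of $X$.
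\end{Definition}

Very small actions are small, as one sees by taking $X\setminus\{\pi(y)\}$.

\begin{Remark}
In \cite{LRQ}, lrq singularities are also presented as $(\mathbb{A}^d/G)^\wedge$, where $G\subseteq\GL_d$ is finite and linearly reductive and no $\bmu_n\subseteq G$ with $n\geq2$ fixes a non-zero vector.
This situation is covered by our definition.
Indeed, by Nagata's theorem \cite{Nagata}, the identity component $G^\circ$ is diagonalisable and the order of $G/G^\circ$ is invertible in $k$, so every non-trivial subgroup scheme of $G$ contains such a $\bmu_n$.
Hence, the closed subset of $\mathbb{A}^d\setminus\{0\}$ where the stabiliser is non-trivial has no $k$-points and is empty, and $G$ acts freely on $Y\setminus\{y\}$.
Finally, $(\mathbb{A}^d/G)^\wedge=\Spec S^G$, because invariants are computed degree by degree.
\end{Remark}

\subsection{Linearisation}
The next lemma is due to Cartan \cite{Cartan} for finite groups, see \cite[proof of Corollary 1.8]{Satriano} for group schemes.

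\begin{Lemma}\label{lem: cartan}
An action of a finite and linearly reductive group scheme $G$ on $Y$ that fixes $y$ is linear in suitable coordinates.
\end{Lemma}

\begin{proof}
The representation $\mm$ is the union of its finite-dimensional subrepresentations, so one of them surjects onto $\mm/\mm^2$.
By semisimplicity, there is a subrepresentation $E\subset\mm$ that maps isomorphically onto $\mm/\mm^2$.
A basis of $E$ is a system of coordinates of $S$.
The coaction sends $\mm^n$ to $\OO(G)\otimes_k\mm^n$ for all $n$, so it is determined by its restriction to $E$, and it is linear in these coordinates.
\end{proof}

\section{Torsors over big open subsets}

In this section, we extend torsors from a big open subset $V$ of $Y=\Spec S$ to all of $Y$.

\subsection{\'Etale covers}
We use purity of the branch locus \cite[Expos\'e X, Corollaire 3.3]{SGA1} in the following form, which takes into account that $S$ is strictly henselian.

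\begin{Theorem}[Zariski, Nagata]\label{thm: ZN}
Every finite \'etale $V$-scheme is a disjoint union of copies of $V$.
\end{Theorem}

\begin{Remark}
For $p>0$, this follows from a well-known argument with Fitting ideals, compare \cite[Lemma 6]{dosSantos}.
Let $\mathcal{A}$ be a finite \'etale $\OO_V$-algebra and $M:=H^0(V,\mathcal{A})$.
As $V$ is quasi-affine, $\mathcal{A}^\vee$ is globally generated, so $M$ embeds into some $S^{\oplus n}$ and is a finite $S$-module.
If $F$ denotes Frobenius, then $F^*\mathcal{A}\cong\mathcal{A}$ by \'etaleness, and thus $F^*M\cong M$, because $F:S\to S$ is flat.
The entries of a minimal presentation matrix of $M$ generate an ideal $J\subseteq\mm$, which is a Fitting ideal and depends on $M$ only.
Their $p$-th powers present $F^*M$, so $J=J^{[p]}\subseteq\mm J$.
Hence, $J=0$ and $M$ is free.
The discriminant of the $S$-algebra $M$ lies in $\OO(V)^\times=S^\times$.
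Thus, $M$ is \'etale over $S$, and it is a product of copies of $S$ by Hensel's lemma.
\end{Remark}

\subsection{Finite group schemes}
To pass from \'etale covers to arbitrary finite torsors, it suffices to extract roots of the coordinates.

\begin{Proposition}\label{prop: extension}
Let $G$ be a finite group scheme and let $W\to V$ be a $G$-torsor.
Then $\Spec\OO(W)\to Y$ is a $G$-torsor.
\end{Proposition}

\begin{proof}
Let $G^\circ$ be the identity component of $G$.
If $p=0$, then $G^\circ$ is trivial and we set $q:=1$.
If $p>0$, we choose a power $q$ of $p$ such that $a^q=0$ for every $a$ in the augmentation ideal of $\OO(G^\circ)$.
The ring
$$
 S'\,:=\,S^{1/q}\,=\,k[[u_1^{1/q},\ldots,u_d^{1/q}]]
$$
is finite and free over $S$, and $V':=V\times_Y\Spec S'$ has structure sheaf $\OO_V^{1/q}$.

The $G/G^\circ$-torsor $W/G^\circ\to V$ is finite \'etale, so it has a section by Theorem \ref{thm: ZN}.
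The preimage $W^\circ\subseteq W$ of this section is a $G^\circ$-torsor over $V$.
Let $b$ be a function on $W^\circ$, defined over an open subset of $V$.
The coaction of $G^\circ$ sends $b$ to $1\otimes b+\sum_j a_j\otimes b_j$ with all $a_j$ in the augmentation ideal.
Hence, $b^q$ is invariant and lies in $\OO_V$.
The rule
$$
 b\,\mapsto\,(b^q)^{1/q}\,\in\,\OO_V^{1/q}
$$
is a homomorphism of $\OO_V$-algebras, that is, a $V$-morphism $V'\to W^\circ$.

Therefore, the $G$-torsor $W\times_VV'\to V'$ has a section and is isomorphic to $G\times V'$.
Since $S'$ is finite and free over $S=\OO(V)$, taking global functions gives a $G$-equivariant isomorphism of $S'$-algebras
$$
 \OO(W)\otimes_SS'\,\cong\,\OO(G)\otimes_kS'.
$$
As $\Spec S'\to Y$ is an fppf cover, this is the assertion.
\end{proof}

\section{Uniqueness of the group scheme and its action}

In this section, we prove Theorem \ref{thm: intro}, more generally for small actions.
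For $i=1,2$, let $S_i$ be a power series ring in $d$ variables over $k$, with maximal ideal $\mm_i$, and let $y_i$ be the closed point of $Y_i:=\Spec S_i$.

\begin{Theorem}\label{thm: main}
For $i=1,2$, let $G_i$ be a finite group scheme with a small action on $Y_i$.
Assume that $S_1^{G_1}\cong S_2^{G_2}$ and that $G_1$ is linearly reductive.
Then
\begin{enumerate}
\item $G_1\cong G_2$,
\item both actions are linear in suitable coordinates, and
\item for any such coordinates, the two subgroup schemes $G_1$ and $G_2$ of $\GL_d$ are conjugate under $\GL_d(k)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem \ref{thm: general} below provides an isomorphism $\varphi:G_1\to G_2$ that identifies the cotangent representations.
This gives Claim (1).
In particular, $G_2$ is linearly reductive, and Claim (2) follows from Lemma \ref{lem: cartan}.
In linearising coordinates, $G_i$ acts through a homomorphism $\rho_i:G_i\to\GL_d$, which is a closed immersion since the action is generically free.
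Now, $\rho_i$ is the representation $(\mm_i/\mm_i^2)^\vee$ written in a basis.
Thus, $\rho_1$ and $\rho_2\circ\varphi$ are conjugate, which is Claim (3).
\end{proof}

The statement that we have just used holds for all finite group schemes.

\begin{Theorem}\label{thm: general}
For $i=1,2$, let $G_i$ be a finite group scheme with a small action on $Y_i$, and assume that $S_1^{G_1}\cong S_2^{G_2}$.
Then there is an isomorphism $\varphi:G_1\to G_2$, with respect to which the representations $\mm_1/\mm_1^2$ and $\mm_2/\mm_2^2$ are isomorphic.
\end{Theorem}

\begin{proof}
\emph{Step 1: A common torsor.}
We identify the two quotients and call them $X$.
Intersecting two big open subsets, we find a big open subset $U\subseteq X$ whose preimage $V_i\subseteq Y_i$ is a $G_i$-torsor over $U$ for both $i$.
We set
$$
 T\,:=\,\OO(V_1\times_UV_2)\quad\text{and}\quad Z\,:=\,\Spec T.
$$
Then $G_1\times G_2$ acts on $Z$.
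Since $\OO(V_i)=S_i$, the two projections induce morphisms
$$
 Y_1\,\xleftarrow{\;f_1\;}\,Z\,\xrightarrow{\;f_2\;}\,Y_2,
$$
and $f_i$ is equivariant with respect to $G_1\times G_2\to G_i$.
By base change, $V_1\times_UV_2$ is a $G_2$-torsor over $V_1$ and a $G_1$-torsor over $V_2$.
By Proposition \ref{prop: extension}, $f_1$ is a $G_2$-torsor and $f_2$ is a $G_1$-torsor.

\smallskip
\emph{Step 2: The group schemes.}
Let $P_i:=f_i^{-1}(y_i)$ be the scheme-theoretic fibres, and choose a $k$-point $z$ of the non-empty finite scheme $P_1$.
Since $y_2$ is the only $k$-point of $Y_2$, we have $f_2(z)=y_2$, so $z$ also lies on $P_2$.
For a $k$-algebra $A$, every point of $P_1(A)$ has the form $g_2z$ with $g_2\in G_2(A)$, and
$$
 f_2(g_2z)\,=\,g_2y_2\,=\,y_2,
$$
because $y_2$ is fixed.
Thus, $P_1\subseteq P_2$.
By symmetry, $P_1$ and $P_2$ are one and the same closed subscheme $P$ of $Z$.

Consequently, $G_1(A)$ and $G_2(A)$ both act simply transitively on $P(A)$.
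For each $g_1\in G_1(A)$, there is thus exactly one $g_2\in G_2(A)$ with $(g_1,g_2)z=z$, and vice versa.
In other words, the stabiliser $\Gamma\subseteq G_1\times G_2$ of $z$ is the graph of an isomorphism $\varphi:G_1\to G_2$ of group schemes.

\smallskip
\emph{Step 3: The representations.}
Let $\nn\subset T$ be the ideal of $z$ and let
$$
 I\,:=\,\mm_1T\,=\,\mm_2T
$$
be the ideal of $P$.
Both are $\Gamma$-stable, and pulling back functions along the $f_i$ gives $\Gamma$-equivariant linear maps
$$
 \mm_1/\mm_1^2\,\longrightarrow\,I/\nn I\,\longleftarrow\,\mm_2/\mm_2^2,
$$
where $\Gamma$ acts on $\mm_i/\mm_i^2$ through its projection to $G_i$.
Since $f_i$ is flat, we have $I=\mm_i\otimes_{S_i}T$, and so
$$
 I/\nn I\,=\,\mm_i\otimes_{S_i}T/\nn\,=\,\mm_i/\mm_i^2.
$$
Hence, both maps are isomorphisms.
\end{proof}

Unlike in characteristic zero, the two covers need not be isomorphic over $X$, compare \cite[Remark 8.3]{LRQ}.
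The proof above is not affected by this, since it uses a point of $Z$ and never a section of $f_1$.
Here is the smallest instance.

\begin{Example}
Let $p=2$ and let $\bmu_2$ act by scalars on $S_1=k[[u,v]]$ and on $S_2=k[[u',v']]$.
We set $c:=1+uv$ and identify the invariant rings via
$$
 (u'^2,\,u'v',\,v'^2)\,\mapsto\,(cu^2,\,cuv,\,cv^2).
$$
As $cu^2$ is not a square in $S_1$, there is no morphism $Y_1\to Y_2$ over $X$.
The functions $u'/u$ and $v'/v$ glue to an element $t\in T$, and
$$
 T\,=\,S_1[t]/(t^2-c)\,=\,k[[u,v,s]]/(s^2-uv),\quad\text{where }s:=t-1.
$$
Thus, $Z$ is singular and both torsors $f_i$ are non-trivial.
Nevertheless, the ideals $(u,v)$ and $(u',v')=(tu,tv)$ of $T$ coincide.
The point $z$ is given by $u=v=s=0$, and the isomorphism of Step 3 sends the classes of $u,v$ to those of $u',v'$.
\end{Example}

\end{document}
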